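\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dens}{\operatorname{dens}}
\begin{document}
\title[Sharp Lipschitz, analytic approximation]{Sharp approximation by Lipschitz, analytic maps on Banach spaces of any density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On every Banach space with a separating polynomial, separable or not, each Lipschitz function is a uniform limit of real analytic functions with no larger Lipschitz constant, and each $C^1$ function can be finely approximated, together with its derivative, by analytic functions. We also characterize the separable spaces on which this is possible; $c_0$ is one of them.
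\end{abstract}
\maketitle

\section{Introduction}

\subsection{History of the Problem}

Whitney \cite{W} proved that a $C^k$ function on an open subset of $\R^n$ can be approximated, with its derivatives, by real analytic functions. His approximation is \emph{fine}: the error may be any positive continuous function. Kurzweil \cite{K} extended the case $k=0$ to separable Banach spaces with a separating polynomial. Fry \cite{F} and Cepedello Boiso and H\'ajek \cite{CH} approximated uniformly continuous functions on $c_0$, which has no such polynomial. None of these infinite dimensional results controls the derivative of the approximant.

Such control was obtained by Fry and Keener \cite{FK}. On a bounded open subset of a separable space with a separating polynomial, they approximated bounded, uniformly continuous functions by Lipschitz, analytic ones. Azagra, Fry and Keener \cite{AFK2} then treated Lipschitz functions on the whole of such a space $X$, with the Lipschitz constant multiplied by a factor depending on $X$ (see also \cite{J1}). On separable Hilbert space this factor can be taken arbitrarily close to $1$. In \cite{AFK1} they also approximated uniformly continuous derivatives. Questions two and three of \cite{AFK2} ask whether a separating polynomial always suffices for fine $C^k$ approximation, and for approximation with almost the same Lipschitz constant.

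The closest work to ours is the recent paper of Wang \cite{Wa}. He removes separability from Kurzweil's theorem, and proves fine $C^1$ analytic approximation of real-valued functions in two cases:
\begin{itemize}
\item $X$ is separable and has a separating polynomial;
\item $X$ is complemented in a space having both a separating polynomial and an unconditional finite dimensional decomposition.
\end{itemize}
He also treats vector-valued maps, and applies his results to approximation preserving Lipschitz constants. The $C^1$ smooth counterpart of the latter is due to Johanis \cite{J2}, for all superreflexive spaces.

For general nonseparable spaces the available tools run into obstacles. If $\mu$ is finite and $L_4(\mu)$ has density at least $\aleph_\omega$, then $L_4(\mu)$ embeds in no space with an unconditional basis \cite{ER}. The sup-partitions of unity behind \cite{FK} and \cite{AFK2} are tied to uniform embeddings into $c_0(\Gamma)$ \cite{HJ}, and superreflexive spaces of large density have no such embeddings \cite{HS}.

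We show that the separating polynomial is all that is needed. This answers Question three of \cite{AFK2}, and the case $k=1$ of Question two.

\begin{theorem}\label{T1}
Let $X$ be a real Banach space with a separating polynomial. Let $G\subset X$ be open, $F:G\to\R$ a function, $\varepsilon:G\to(0,\infty)$ continuous, and $\eta>0$.
\begin{enumerate}
\item[(i)] If $F$ is Lipschitz, there is an analytic $K:X\to\R$ with $|F-K|<\eta$ on $G$ and $\Lip K\le\Lip F$.
\item[(ii)] If $F$ is Lipschitz, there is an analytic $K:G\to\R$ with $|F(x)-K(x)|<\varepsilon(x)$ on $G$ and $\Lip K\le\Lip F+\eta$.
\item[(iii)] If $F$ is $C^1$, there is an analytic $K:G\to\R$ with $|F(x)-K(x)|<\varepsilon(x)$ and $\|F'(x)-K'(x)\|<\varepsilon(x)$ on $G$.
\end{enumerate}
\end{theorem}

A bounded, uniformly continuous $F$ is the uniform limit of the Lipschitz functions $\inf_{y\in G}(F(y)+n\|\cdot-y\|)$, so (i) contains the theorem of \cite{FK}. Lipschitz constants refer to the given norm, and both bounds are optimal. For (i) this is seen from a linear $F$. For (ii), take $G=(0,1)\times(-1,1)$ in the Euclidean plane, $F(s,t)=\max(s,t)$, and $\varepsilon$ the distance to $\partial G$. A $1$-Lipschitz approximant must equal $s$ for $t<0$. If it is analytic, it then equals $s$ on $G$, which is absurd.

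The hypothesis on $X$ can also be weakened to one that is necessary. Call $q$ a \emph{Lipschitz, analytic separating function} if it is Lipschitz on the closed unit ball, analytic in the open unit ball, and $0=q(0)<\inf_{\|x\|=1}|q(x)|$. In contrast with \cite{CH}, \cite{AFK2} and \cite{Wa}, no uniform radius of convergence is required.

\begin{theorem}\label{T2}
Let $X$ be a real Banach space that is separable or contains no copy of $c_0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a Lipschitz, analytic separating function.
\item[(b)] On the open unit ball, the norm is a uniform limit of Lipschitz, analytic functions.
\item[(c)] All the conclusions of Theorem \ref{T1} hold on $X$.
\end{enumerate}
They hold if $X$ is separable and has an equivalent norm that is analytic away from $0$. In particular they hold for $c_0$ and for every separable polyhedral space.
\end{theorem}

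Theorem \ref{T1} rests on a separable reduction that is valid for every target. We say that a pair $(X,Y)$ has the \emph{Whitney property} if Theorem \ref{T1}(iii) holds for all $Y$-valued $C^1$ maps on open subsets of $X$.

\begin{theorem}\label{T3}
Let $X$ have a separating polynomial and let $Y$ be a Banach space. If $(E,Y)$ has the Whitney property for every separable closed subspace $E\subset X$, then so does $(X,Y)$. When $X$ is a Banach lattice, it suffices to test separable closed sublattices. Consequently $(X,Y)$ has the Whitney property in each of these cases:
\begin{enumerate}
\item[(a)] $Y$ has an unconditional finite dimensional decomposition and an equivalent $C^1$ norm;
\item[(b)] $X=L_{2k}(\mu)$ for some $k\in\N$ and any measure $\mu$, and $Y$ is arbitrary.
\end{enumerate}
\end{theorem}

There are two main points in the proofs. First, a separating polynomial forces the UMD property, and every nonseparable UMD space has an \emph{unconditional} projectional resolution of the identity. Its blocks may be huge, but they allow an induction on the density. Second, replacing an analytic $h(x)$ by $h(\lambda(x)x)$, for a suitable cutoff $\lambda$, lets us add up infinitely many maps whose radii of convergence are unrelated. As in \cite{Wa}, we pass through an intermediate class of smooth maps. Other borrowed ideas are credited where they occur.

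\subsection{Basic Definitions}

Spaces are real, $B_r(x)$ is an open ball, and polynomials are continuous. A \emph{separating polynomial} is a polynomial $p:X\to\R$ with $0=p(0)<\inf_{\|x\|=1}|p(x)|$. We write $\widetilde X$ for the Taylor complexification of $X$. A \emph{complex ball} is an open ball of $\widetilde X$ with centre in $X$.

A map into $Y$ is \emph{analytic} if near each point it is the sum of a uniformly convergent power series. Equivalently, it extends to a holomorphic $\widetilde Y$-valued map on a complex ball about each point. Extensions keep the name of the original map. By $\cB(X,Y)$ we denote the analytic maps $X\to Y$ that are Lipschitz on bounded sets. The target is omitted when it is $\R$.

Throughout, $\theta:\R\to[0,1]$ is a fixed $C^\infty$ function with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$.

We use the following facts about UMD spaces, all found in \cite[Chapters 4 and 5]{HNVW}.
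\begin{itemize}
\item If the conjugate function operator is bounded on $L_p(\mathbb T;X)$ for some $1<p<\infty$, then $X$ is UMD (Bourgain \cite{Bo}).
\item UMD spaces are superreflexive, hence of finite cotype, and their closed subspaces are UMD.
\item If $X$ is UMD, there are $C_0>0$ and $U:X\times X\to\R$ such that $U(x,y)\ge\|y\|^2-C_0^2\|x\|^2$ and both functions $z\mapsto U(x+z,y\pm z)$ are concave, for all $x,y$ (Burkholder \cite{Bu}).
\end{itemize}

\section{Preliminary Results}

\subsection{Polynomials}

The first assertion below is well known. The second is proved by M.~Riesz's classical argument for even exponents.

\begin{lemma}\label{LQ}
If $X$ has a separating polynomial, there are an even $d\ge2$ and a $d$-homogeneous polynomial $Q$ with $Q(x)\ge\|x\|^d$ for all $x$. Moreover, $X$ is UMD.
\end{lemma}

\begin{proof}
If $p_1+\dots+p_n$ is separating, with $p_j$ homogeneous of degree $j$, take $d=2\cdot n!$ and a large multiple of $\sum_jp_j^{d/j}$.

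Let $u$ be an $X$-valued trigonometric polynomial of mean zero, and $v$ its conjugate function. Only positive frequencies occur in $u+iv$, and hence in $Q(u+iv)$. So $\int_{\mathbb T}Q(u+iv)=0$. Expand by multilinearity. The term not involving $u$ is $\pm Q(v)$, so H\"older's inequality gives
\[
\|v\|_d^d\le\int_{\mathbb T}Q(v)\le C\sum_{j=1}^d\|u\|_d^j\|v\|_d^{d-j}.
\]
Hence $\|v\|_d\le\max(1,Cd)\|u\|_d$, and Bourgain's theorem applies.
\end{proof}

\subsection{An unconditional resolution of the identity}

We run Lindenstrauss's construction \cite{L}, adding the supergradients of Burkholder's function to the closing-off process.

\begin{lemma}\label{LPRI}
Let $X$ be a UMD space of density $\kappa>\aleph_0$. There are projections $P_\alpha$, $0\le\alpha\le\kappa$, of norm at most one with these properties.
\begin{enumerate}
\item[(i)] $P_0=0$, $P_\kappa=I$ and $P_\alpha P_\xi=P_{\min(\alpha,\xi)}$. Also $\dens P_\alpha X<\kappa$ for $\alpha<\kappa$, and $\alpha\mapsto P_\alpha x$ is continuous for each $x$.
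\item[(ii)] With $D_\alpha=P_{\alpha+1}-P_\alpha$, the formula $M(m,x)=\sum_{\alpha<\kappa}m_\alpha D_\alpha x$ defines a bounded bilinear map $M:\ell_\infty(\kappa)\times X\to X$, and $M(1,x)=x$.
\end{enumerate}
If $X$ is a Banach lattice, the ranges $P_\alpha X$ can be taken to be sublattices.
\end{lemma}

\begin{proof}
Let $U$ be Burkholder's function. The function $V(a,b)=U(a+b,a-b)$ is separately concave and bounded below on bounded sets. Since $\sum V(\pm a,\pm b)\le4V(0,0)$, it is also bounded above on bounded sets. Thus $U$ is Lipschitz on bounded sets. For all $x,y$ choose $\ell^\pm_{x,y}\in X^*$ with
\[
U(x+z,y\pm z)\le U(x,y)+\ell^\pm_{x,y}(z)\qquad(z\in X).
\]
Choose also a norming functional for each vector and, by reflexivity, a norming unit vector for each functional.

Let $(z_\alpha)_{1\le\alpha<\kappa}$ be dense in $X$. By recursion, construct increasing chains of $\mathbb Q$-linear subspaces $A_\alpha\subset X$ and $Z_\alpha\subset X^*$, $1\le\alpha\le\kappa$, taking unions at limit ordinals. We require that they have cardinality at most $\max(|\alpha|,\aleph_0)$, that $z_\alpha\in A_{\alpha+1}$, and that each pair $(A_\alpha,Z_\alpha)$ is closed under all the choices just made. In the lattice case we also close $A_\alpha$ under $x\mapsto|x|$.

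Since $Z_\alpha$ norms $A_\alpha$, we have $\|a\|\le\|a+z\|$ for $a\in\overline{A_\alpha}$ and $z\in(Z_\alpha)_\perp$. So the sum of these two subspaces is direct and closed. A functional annihilating the sum lies in $\overline{Z_\alpha}$, by reflexivity, and so is zero because $A_\alpha$ norms $Z_\alpha$. Let $P_\alpha$ be the projection onto $\overline{A_\alpha}$ along $(Z_\alpha)_\perp$, and put $P_0=0$. The ranges increase and the kernels decrease. At a limit ordinal the union of the earlier ranges is dense in the range. This gives (i).

If $x,y\in A_\alpha$, then $\ell^\pm_{x,y}$ vanishes on $\ker P_\alpha$. By continuity of $U$,
\[
U(x+z,y\pm z)\le U(x,y)\qquad(x,y\in P_\alpha X,\ z\in\ker P_\alpha,\ \alpha\ge1).
\]
Let $1\le\alpha_1<\dots<\alpha_n$, $d_j\in D_{\alpha_j}X$ and $\epsilon_j=\pm1$. Applying the last inequality $n$ times gives
\[
\Big\|\sum\epsilon_jd_j\Big\|^2-C_0^2\Big\|\sum d_j\Big\|^2\le U\Big(\sum d_j,\sum\epsilon_jd_j\Big)\le U(0,0).
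\]
By homogeneity, $\|\sum\epsilon_jd_j\|\le C_0\|\sum d_j\|$. Treating $D_0$ separately and using convexity, we obtain
\[
\Big\|\sum_\alpha m_\alpha D_\alpha x\Big\|\le(1+2C_0)\|m\|_\infty\|x\|
\]
for $x$ in the linear span of the spaces $D_\alpha X$. By (i) and transfinite induction this span is dense, and (ii) follows.
\end{proof}

The next lemma is of a familiar kind; compare \cite{JTZ} and the polynomial embeddings of \cite{Wa}.

\begin{lemma}\label{LT}
Let $X$ be UMD. There are an even integer $p$, a bounded operator $T:X\to\ell_p(\Gamma)$, and separable subspaces $X_\gamma\subset X$, $\gamma\in\Gamma$, such that every $x$ lies in the closed span of $\bigcup\{X_\gamma:(Tx)_\gamma\ne0\}$.
\end{lemma}

\begin{proof}
Fix an even $p$ such that $X$ has cotype $p$. We prove the assertion, with $\|T\|\le1$, for all closed subspaces $E$ by induction on the density. If $E$ is separable, take an injective $T:E\to\ell_p$ and all $X_\gamma=E$. Otherwise apply Lemma \ref{LPRI} to $E$. Unconditionality and cotype give $\sum_\alpha\|D_\alpha x\|^p\le C^p\|x\|^p$. Each $D_\alpha E$ has smaller density, and so has an operator $T_\alpha$ and subspaces as required. Take $Tx=C^{-1}(T_\alpha D_\alpha x)_\alpha$, with the disjoint union of the index sets.
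\end{proof}

\subsection{Separating functions}

A separating function on the ball can be traded for one on the whole space.

\begin{lemma}\label{Ltau}
If $X$ has a Lipschitz, analytic separating function $q$, there is a Lipschitz, analytic $\tau:X\to(0,1]$ with $\tau(0)=1$ and $\tau(x)\|x\|<1$ for all $x$.
\end{lemma}

\begin{proof}
Choose $0<r<1$ and $a>0$ with $|q|\ge a$ on $\{r\le\|x\|\le1\}$, and then $A$ with $Aa^2\log(1/r)>1$. For $t>0$ and $t\|x\|<1$ put
\[
\Omega(x,t)=t+A\int_0^1q(stx)^2\,\frac{ds}{s}.
\]
This function is analytic, because $q(0)=0$ and $q$ has a bounded holomorphic extension near each compact segment $[0,tx]$. We have
\[
\partial_t\Omega=1+Aq(tx)^2/t\ge1,
\]
and $\Omega\to0$ as $t\to0$. If $\|x\|<1$, then $\Omega(x,1)\ge1$. If $\|x\|\ge1$, then $\Omega(x,t)>1$ for $t$ close to $1/\|x\|$. So $\Omega(x,t)=1$ has exactly one solution $t=\tau(x)$. Clearly $\tau\le1$ and $\tau(0)=1$. By the Implicit Function Theorem $\tau$ is analytic, and $\|\tau'\|\le\|\partial_x\Omega\|\le2A(\Lip q)^2$.
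\end{proof}

\subsection{The classes $\cP$ and $\cA$}

We treat two cases side by side.
\begin{enumerate}
\item[(P)] $X$ has a separating polynomial. Then $\cP(X,Y)$ is the closure of the polynomials $X\to Y$.
\item[(S)] $X$ is separable and has a Lipschitz, analytic separating function. Then $\cP(X,Y)$ is the closure of $\cB(X,Y)$.
\end{enumerate}
Both closures are taken among $C^1$ maps, for uniform convergence of maps and first derivatives on bounded sets. For $G$ open, $\cA(G,Y)$ consists of the maps that agree near each point of $G$ with some member of $\cP(X,Y)$.

The following facts are used freely. Members of $\cP$ are Lipschitz on bounded sets. The class $\cP$ contains the affine maps. It is stable under sums, bounded bilinear products, translations and dilations. By Weierstrass's theorem with derivatives, a $C^\infty$ function of finitely many members of $\cP(X)$ is in $\cP(X)$.

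In case (P) the same reasoning gives more. If $u_1,\dots,u_k:X\to\ell_\infty(I)$ are polynomials and $H\in C^\infty(\R^k)$, then
\begin{equation}\label{Nem}
x\mapsto\big(H(u_1(x)_i,\dots,u_k(x)_i)\big)_{i\in I}\quad\text{belongs to }\cP(X,\ell_\infty(I)).
\end{equation}
Also, in case (P), $v\circ u\in\cP(X,Y)$ whenever $u\in\cP(X,X)$ and $v\in\cP(X,Y)$. This holds because polynomials and their derivatives are uniformly continuous on bounded sets.

Put $\beta=1-\theta(2Q)$ in case (P), and $\beta(x)=\theta(4\tau(2x)-1)$ in case (S). Then $\beta\in\cP(X)$ is Lipschitz, $0\le\beta\le1$, $\beta=0$ off $B_1(0)$, and $\beta=1$ on $B_c(0)$ for some $c\in(0,1)$. Multiplying a Taylor series by a translated and dilated copy of $\beta$ shows that every analytic map on $G$ belongs to $\cA(G,Y)$.

\section{Main Results}

\subsection{The functionals $s_n$}

All our analytic approximants come from the next lemma, in which $X$ and $Y$ are arbitrary. As in \cite{K}, a series is made to converge on complex balls. Its terms correct one another successively, as in \cite{W}.

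\begin{lemma}\label{LG}
Let $G\subset X$ be open, $g\in C^1(G,Y)$, and $\varepsilon:G\to(0,\infty)$ continuous. Let $V_n\subset O_n\subset G$, $n\in\N$, where $\bigcup_nV_n=G$, each $O_n$ is bounded and open, and $\varepsilon_n=\inf_{O_n}\varepsilon>0$. Suppose that for every $n$ and $\eta>0$:
\begin{enumerate}
\item[(a)] some $b\in\cB(X)$ satisfies $0\le b\le1$, $b>7/8$ on $V_n$, and $b<\eta$ off $O_n$;
\item[(b)] there are $h\in\cB(X,Y)$ and $r>0$ such that $\|h(x)-g(x)\|<\eta$ and $\|h'(y)-g'(x)\|<\varepsilon(x)$ whenever $x\in O_n$ and $\|y-x\|<r$.
\end{enumerate}
Then there is an analytic $K:G\to Y$ with $\|K-g\|\le5\varepsilon$ and $\|K'-g'\|\le5\varepsilon$.
\end{lemma}

\begin{proof}
Fix $0<a_1<c_1<a_2<c_2<\cdots$ tending to $1/2$, and put
\[
E_{n,k}(z)=1-\exp(-(z/c_n)^k).
\]
This entire function maps $[0,1]$ into $[0,1]$. As $k\to\infty$, it tends to $0$ uniformly on the disc $|z|\le a_n$, while $E_{n,k}\to1$ and $E_{n,k}'\to0$ uniformly on $[a_{n+1},1]$.

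\smallskip
\emph{Step 1: the functions $s_n$ and $t_n$.} Put $t_0=1$, and suppose that $t_{n-1}\in\cB(X)$ is defined, with values in $[0,1]$. Call a complex ball \emph{$n$-good} if it lies in $\{\|z\|<n\}$ and $t_{n-1}$ extends holomorphically to it with $|t_{n-1}|\le a_n$.

Take $b_n$ from (a) with $\eta=2^{-n-4}$. Since $O_n$ is bounded and $b_n$ is Lipschitz on bounded sets, there is $\gamma\in(0,1/2)$ such that, for $1-\gamma\le\mu\le1$,
\[
b_n(\mu x)<2^{-n-3}\quad(x\notin O_n),\qquad b_n(\mu x)>3/4\quad(x\in V_n).
\]
Choose $m\in\N$ with $(1-\gamma)^m<2^{-n-3}$. With $\lambda=E_{n,k}\circ t_{n-1}$, define
\[
s_n(x)=\lambda(x)^m\,b_n(\lambda(x)x),\qquad t_n=t_{n-1}(1-s_n).
\]
Both functions are in $\cB(X)$ and take values in $[0,1]$. Considering the cases $\lambda(x)<1-\gamma$ and $\lambda(x)\ge1-\gamma$ shows that
\begin{equation}\label{off}
s_n<2^{-n-3}\quad\text{off }O_n.
\end{equation}
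For large $k$ we have $s_n>1/2$ on $V_n\cap\{t_{n-1}\ge a_{n+1}\}$. At the other points of $V_n$ we have $t_n\le t_{n-1}<1/2$. Thus
\begin{equation}\label{half}
t_n<1/2\quad\text{on }V_n.
\end{equation}
Finally, $b_n$ has a bounded holomorphic extension to some complex ball about $0$. On every $n$-good ball, $\|\lambda(z)z\|\le n\sup_{|w|\le a_n}|E_{n,k}(w)|$. So we can fix $k$ so large that, in addition,
\begin{equation}\label{good}
s_n\text{ extends holomorphically to each $n$-good ball, with }|s_n|\le2^{-n}.
\end{equation}

\smallskip
\emph{Step 2: a smooth approximant.} Put
\[
\theta_n=\theta(2^{n+3}s_n),\qquad\psi_n=\theta_n\prod_{j<n}(1-\theta_j),\qquad W_n=\{t_n\le3/4\}.
\]
By \eqref{off}, $\psi_n$ vanishes off $O_n$, so its derivative is bounded. If $x\in W_n$, then $\sum_{j\le n}s_j(x)\ge1/4$, so $s_j(x)>2^{-j-2}$ for some $j\le n$. For this $j$ we have $x\in O_j$ and $\theta_j=1$ near $x$. Hence $W_n\subset O_1\cup\dots\cup O_n$. Moreover, near each point of $W_n$ we have $\sum_{j\le n}\psi_j=1$ and $\psi_j=0$ for $j>n$. By \eqref{half}, $(\psi_n)$ is a locally finite partition of unity on $G$.

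Take $h_n$ from (b) with $\eta=\eta_n=2^{-n}\varepsilon_n/(1+\Lip\psi_n)$. Put
\[
u_n(x)=h_n(\lambda(x)x),\qquad\lambda=E_{n,k}\circ t_{n-1},
\]
with a new $k$. The set $\{\psi_n>0\}$ lies in $O_n\cap\{t_{n-1}>3/4\}$. On it, therefore, $\lambda\to1$ and $\lambda'\to0$ uniformly as $k\to\infty$. Since
\[
u_n'(x)v=h_n'(\lambda(x)x)\big(\lambda(x)v+(\lambda'(x)v)x\big),
\]
for large $k$ we get $\|u_n-g\|<2\eta_n$ and $\|u_n'-g'\|<2\varepsilon$ on $\{\psi_n>0\}$. As for \eqref{good}, we may also require that $u_n$ extends holomorphically to each $n$-good ball, with $\|u_n-h_n(0)\|\le1$ there.

Let $f_n=\sum_{j\le n}\psi_ju_j$ on $X$, and $f=\sum_j\psi_ju_j$ on $G$. Then $f=f_n$ near each point of $W_n$. Note that $\psi_j'$ vanishes wherever $\psi_j$ does. The identities $f-g=\sum\psi_j(u_j-g)$ and
\[
f'-g'=\sum\psi_j(u_j'-g')+\sum(u_j-g)\otimes\psi_j'
\]
now give $\|f-g\|\le\varepsilon$ and $\|f'-g'\|\le4\varepsilon$.

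\smallskip
\emph{Step 3: a common complex ball.} Fix $x_0\in G$. The sequence $t_n(x_0)$ is nonincreasing, so by \eqref{half} it is eventually below some $a<1/2$. Choose $N>\|x_0\|+1$ with
\[
t_N(x_0)<a,\qquad a\prod_{j>N}(1+2^{-j})\le a_{N+1}.
\]
Choose a complex ball $\widetilde B$ about $x_0$, of radius less than $1$, to which $s_j$ and $u_j$, $j\le N$, extend as bounded holomorphic maps, and on which $|t_N|\le a$. Induction with \eqref{good} shows, for every $n>N$, that
\[
|t_{n-1}|\le a\prod_{N<j<n}(1+2^{-j})\le a_n\quad\text{on }\widetilde B,
\]
so that $\widetilde B$ is $n$-good. Thus all the $s_n$ and $u_n$ are holomorphic on $\widetilde B$. On this ball $|s_n|$ and $\|u_n-h_n(0)\|$ are bounded uniformly in $n$, and $|t_n|\le1/2$ for $n\ge N$.

\smallskip
\emph{Step 4: the analytic approximant.} Fix $1/2<d_0<d_1<\dots<3/4$. Let $\chi_n\in C^\infty(\R)$ equal $0$ on $(-\infty,d_n]$ and $1$ on $[d_{n+1},\infty)$, and put $\varphi_n=1-\chi_n(t_n)$. Then $\varphi_0=0$ and $\supp\varphi_n\subset W_n$. Since $t_n\le t_{n-1}$, we also have $\varphi_n\varphi_{n-1}=\varphi_{n-1}$.

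Let $\mathcal R_n$ be the set of maps $\sum_{j\le n}H_j(s_1,\dots,s_n)u_j$ with polynomials $H_j$. We choose $e_n\in\mathcal R_n$ recursively, writing $K_0=0$ and $K_n=e_1+\dots+e_n$.

By Weierstrass's theorem, some $v_n\in\mathcal R_n$ is as close as we wish to $f_n-K_{n-1}$, in value and derivative, on the bounded set $W_n$. If $v_n=\sum_jH_j(s_1,\dots,s_n)u_j$, let $M_n$ be the supremum of $\|\sum_jH_j(z)y_j\|$ over $z\in\mathbb C^n$ and $y_j\in\widetilde Y$ with $|z_i|\le n$ and $\|y_j-h_j(0)\|\le n$.

There is a real polynomial $p_n$, as close as we wish to $\chi_{n-1}$ in $C^1[0,1]$, with $|p_n|\le2^{-n}/(1+M_n)$ on the disc $\Delta=\{|z|\le1/2\}$. To see this, apply Mergelyan's theorem on $\Delta\cup[0,1]$ to the function equal to $0$ on $\Delta$ and to $\chi_{n-1}'$ on $[0,1]$. Then take real parts of the coefficients and integrate from $0$. Put
\[
e_n=p_n(t_{n-1})v_n,\qquad\rho_n=e_n-(1-\varphi_{n-1})(f_n-K_{n-1}).
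\]
Recall that $\inf_{W_n}\varepsilon>0$. By choosing first $v_n$ and then $p_n$ closely enough, we ensure that
\begin{equation}\label{err}
\|\varphi_n\rho_n\|\le2^{-n}\varepsilon,\qquad\|(\varphi_n\rho_n)'\|\le2^{-n}\varepsilon\qquad\text{on }G.
\end{equation}

On each ball $\widetilde B$ from Step 3, all the $e_n$ are holomorphic, and $\|e_n\|\le2^{-n}$ for large $n$. So $K=\sum e_n$ is analytic on $G$, and $K_n'\to K'$ pointwise. Since $f_n=f_{n-1}$ on $W_{n-1}$,
\[
K_n-f_n=\rho_n+\varphi_{n-1}(K_{n-1}-f_{n-1}).
\]
Multiplying by $\varphi_n$ and iterating gives $\varphi_n(K_n-f_n)=\sum_{j\le n}\varphi_j\rho_j$. On $\widetilde B\cap X$ we have $\varphi_n=1$ and $f_n=f$ for large $n$. Hence \eqref{err} yields $\|K-f\|\le\varepsilon$ and $\|K'-f'\|\le\varepsilon$.
\end{proof}

\subsection{The functionals $\psi_{n,i}$}

We next build partitions of unity. They consist of countably many layers, each of which is summable in $\ell_1$.

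\begin{lemma}\label{LC}
Assume \textup{(P)} or \textup{(S)}, and let $\mathcal U$ be a cover of $G$ by open subsets. There are sets $I_n$, $n\in\N$, functions $b_{n,i}:X\to[0,1]$ and polynomials $\pi_{n,i}\ge0$, $i\in I_n$, such that:
\begin{enumerate}
\item[(i)] $x\mapsto(\pi_{n,i}(x))_i$ is a polynomial into $\ell_1(I_n)$, and $x\mapsto(b_{n,i}(x))_i$ belongs to $\cP(X,\ell_1(I_n))$;
\item[(ii)] $\supp b_{n,i}$ lies in $\{\pi_{n,i}\ge1\}$ and in some $U_{n,i}\in\mathcal U$, and $\bigcup_i\supp b_{n,i}$ is bounded for each $n$;
\item[(iii)] for every $x\in G$, some $b_{n,i}(x)$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (S), cover $G$ by countably many balls $B_{cr_n}(x_n)$ such that each $\overline{B_{r_n}(x_n)}$ lies in a member of $\mathcal U$. Let $I_n$ be a singleton, $b_{n,i}(x)=\beta((x-x_n)/r_n)$, and $\pi_{n,i}=1$.

In case (P), take $p$, $T$ and $X_\gamma$ from Lemma \ref{LT}. For each finite set $i\subset\Gamma$, including the empty set, let $(y_{i,j})_{j\in\N}$ be dense in the span of $\bigcup_{\gamma\in i}X_\gamma$. Let $n$ enumerate the quadruples $(k,j,l,m)$ of integers with $k\ge0$ and $j,l,m\ge1$. Let $I_n$ consist of the $k$-element sets $i$ such that $\|y_{i,j}\|\le l$ and $\overline{B_{1/m}(y_{i,j})}$ lies in a member of $\mathcal U$. Put
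\[
\pi_{n,i}(x)=l\prod_{\gamma\in i}(Tx)_\gamma^p,\qquad b_{n,i}(x)=\theta(\pi_{n,i}(x))\,\beta(m(x-y_{i,j})).
\]
Then (ii) is clear. The first half of (i) follows from H\"older's inequality. For the second half, write
\[
b_{n,i}(x)=\pi_{n,i}(x)\,H\big(\pi_{n,i}(x),Q(m(x-y_{i,j}))\big)
\]
with the $C^\infty$ function $H(s,t)=s^{-1}\theta(s)(1-\theta(2t))$, and use \eqref{Nem}.

Given $x\in G$, choose $m$ so that $B_{2/m}(x)$ lies in a member of $\mathcal U$. Lemma \ref{LT} gives a finite $i\subset\{\gamma:(Tx)_\gamma\ne0\}$ and $j$ with $\|x-y_{i,j}\|<c/m$. Taking $k=|i|$ and $l$ large proves (iii).
\end{proof}

With these functions define members of $\cP(X)$ by
\[
b_n=\sum_ib_{n,i},\qquad w_n=\frac{\theta(4b_n)}{b_n}\prod_{j<n}(1-\theta(4b_j)),\qquad\psi_{n,i}=w_nb_{n,i},
\]
where the quotient is $0$ when $b_n=0$. By (i) and (ii), for fixed $n$ the supports of the $b_{n,i}$ form a locally finite family of bounded multiplicity. On $\{b_N>1/2\}$ we have $w_n=0$ for $n>N$ and $\sum_{n\le N}w_nb_n=1$. So $(\psi_{n,i})$ is a locally finite partition of unity on $G$, and
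\[
C_n=\sup_x\sum_i\|\psi_{n,i}'(x)\|<\infty.
\]

Suppose now that $f:G\to Y$ is given, and that $h_{n,i}\in C^1(U_{n,i},Y)$ satisfy
\begin{equation}\label{tol}
\|h_{n,i}-f\|\le2^{-n}(1+C_n)^{-1}\inf_{U_{n,i}}\varepsilon\quad\text{on }U_{n,i}.
\end{equation}
Put $g=\sum\psi_{n,i}h_{n,i}$. Since $\sum\psi_{n,i}'=0$, we have
\[
g'=\sum\psi_{n,i}h_{n,i}'+\sum(h_{n,i}-f)\otimes\psi_{n,i}',
\]
and therefore
\begin{equation}\label{patch}
\|g-f\|\le\varepsilon,\qquad\Big\|g'-\sum\psi_{n,i}h_{n,i}'\Big\|\le\varepsilon.
\end{equation}

\begin{lemma}\label{LL}
Assume \textup{(P)} or \textup{(S)}. Let $f:G\to Y$, $\omega:G\to\mathcal L(X,Y)$ and $\Lambda:G\to[0,\infty)$ be given. Suppose that each point of $G$ has an open neighbourhood $U$ on which $f$ is a uniform limit of maps $h\in\cA(U,Y)$ with $\|h'-\omega\|\le\Lambda$. Then for every continuous $\varepsilon:G\to(0,\infty)$ there is an analytic $K:G\to Y$ with
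\[
\|K-f\|<\varepsilon,\qquad\|K'-\omega\|<\Lambda+\varepsilon.
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $9\varepsilon$ in place of $\varepsilon$ in the conclusion. Cover $G$ by neighbourhoods $U$ as in the hypothesis, with $\inf_U\varepsilon>0$. Then \eqref{patch} gives $g\in\cA(G,Y)$ with $\|g-f\|\le\varepsilon$ and $\|g'-\omega\|\le\Lambda+\varepsilon$. Write $\sigma(t)=1/(1+e^{-t})$.

\smallskip
\emph{Case} (S). For $x_0\in G$ choose $r>0$ with $B_{2r}(x_0)\subset G$ such that, on this ball, $g$ agrees with a member of $\cP(X,Y)$, $\varepsilon>\varepsilon(x_0)/2$, and $\|g'-g'(x_0)\|<\varepsilon(x_0)/8$. Put
\[
O=B_r(x_0),\qquad V=\{x:\tau(2(x-x_0)/r)>3/4\}.
\]
Condition (a) of Lemma \ref{LG} holds for $(V,O)$, with $b(x)=\sigma(A(\tau(2(x-x_0)/r)-5/8))$ and $A$ large. Condition (b) holds with any $h\in\cB(X,Y)$ close enough to $g$, in value and derivative, on $B_{2r}(x_0)$. Countably many of the open sets $V$ cover $G$. So Lemma \ref{LG} applies to $g$.

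\smallskip
\emph{Case} (P). We apply Lemma \ref{LC} again, now to a cover by bounded open sets $U$ on which $g$ agrees with a member of $\cP(X,Y)$ and $\inf_U\varepsilon>0$. Choose polynomials $h_{n,i}$ satisfying \eqref{tol} with $g$ in place of $f$, and also $\|h_{n,i}'-g'\|\le\varepsilon$ on $U_{n,i}$. By \eqref{patch}, the map $g_1=\sum\psi_{n,i}h_{n,i}$ satisfies $\|g_1-g\|\le\varepsilon$ and $\|g_1'-g'\|\le2\varepsilon$.

For $m\in\N$, let $I_{n,m}$ be the set of $i\in I_n$ such that $\varepsilon\ge1/m$ on $U_{n,i}$, and such that the degree of $h_{n,i}$ and the norms of its multilinear coefficients are at most $m$. These sets increase to $I_n$. Hence, for fixed $N$, the polynomials
\[
\zeta_{N,m}=\sum_{n\le N}\ \sum_{i\in I_n\setminus I_{n,m}}\pi_{n,i}
\]
tend pointwise to $0$ as $m\to\infty$. Put
\[
V_{N,m}=\{b_N\ge1,\ \zeta_{N,m}\le1/2\},\qquad O_{N,m}=\{b_N>1/2,\ \zeta_{N,m}<1\}.
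\]
The countably many sets $V_{N,m}$ cover $G$. Each $O_{N,m}$ is a bounded open subset of $G$, and we discard the empty ones. On $O_{N,m}$ we have $b_{n,i}=0$ whenever $n\le N$ and $i\notin I_{n,m}$. So on this set $\varepsilon\ge1/m$ and
\[
g_1=\sum_{n\le N}w_n\sum_{i\in I_{n,m}}b_{n,i}h_{n,i}.
\]
The right side belongs to $\cP(X,Y)$, by Lemma \ref{LC}(i), because $(h_{n,i})_{i\in I_{n,m}}$ is a polynomial into $\ell_\infty(I_{n,m};Y)$. Polynomials have uniformly continuous derivatives on bounded sets, so condition (b) of Lemma \ref{LG} holds for $g_1$.

For condition (a), let $R=1+\sup_{O_{N,m}}Q$. Take a polynomial $u$ with $|u-b_N|\le1/8$ on the bounded set $\{Q\le R+1\}$, and put
\[
b=\sigma\big(A(u-3/4)\big)\,\sigma\big(A(3/4-\zeta_{N,m})\big)\,\sigma\big(A(R-Q)\big).
\]
On $V_{N,m}$ all three arguments of $\sigma$ are at least $A/8$. Off $O_{N,m}$ one of them is at most $-A/8$. So (a) holds for large $A$, and Lemma \ref{LG} applies to $g_1$.
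\end{proof}

The passage from Lipschitz approximation to fine $C^1$ approximation goes back to Moulis \cite{M}; see also \cite{HJ}.

\begin{lemma}\label{LW}
Assume \textup{(P)} or \textup{(S)}. Suppose there is a constant $C$ such that every Lipschitz $C^1$ map $f:X\to Y$ is a uniform limit of maps $h\in\cA(X,Y)$ with $\Lip h\le C\Lip f$. Then $(X,Y)$ has the Whitney property.
\end{lemma}

\begin{proof}
Let $F\in C^1(G,Y)$, $x_0\in G$ and $\gamma>0$. Write $F=a+e$, where $a$ is the first order Taylor polynomial at $x_0$. For small $r$ we have $\|e'\|\le\gamma$ and $\|e\|\le\gamma r$ on $\overline{B_r(x_0)}$. The map $f(x)=\beta((x-x_0)/r)e(x)$, extended by zero, is $C^1$ on $X$, with $\Lip f\le\gamma(1+\Lip\beta)$. On $B_{cr}(x_0)$, therefore, $F$ is a uniform limit of maps $a+h\in\cA(X,Y)$ with
\[
\|(a+h)'-F'\|\le\gamma+C\gamma(1+\Lip\beta).
\]
If $\gamma$ and $r$ are small, this is at most $\varepsilon/2$ on that ball. Apply Lemma \ref{LL} with $\omega=F'$, $\Lambda=\varepsilon/2$ and error $\varepsilon/2$.
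\end{proof}

\subsection{The separable case}

In place of sup-partitions of unity we use a smoothed form of the lattice argument in Tong's insertion theorem \cite{T}. It loses nothing in the Lipschitz constant.

\begin{lemma}\label{LTong}
Let $X$ be separable, and let $\nu:X\to\R$ be Lipschitz with $\nu(0)=1$ and $\nu\ge\|\cdot\|$. For each $1$-Lipschitz $f:X\to\R$ there is $g$ with $|g-f|\le3$ and $\Lip g\le\Lip\nu$ which, near each point, is a $C^\infty$ function of finitely many translates of $\nu$.
\end{lemma}

\begin{proof}
Let $(x_n)$ be dense in $X$, and put
\begin{align*}
u_n(x)&=f(x_n)+\nu(x-x_n)-2\ \ge\ f(x)-2,\\
l_n(x)&=f(x_n)-\nu(x-x_n)+2\ \le\ f(x)+2.
\end{align*}
The open sets $W_n=\{l_n-u_n>1\}=\{x:\nu(x-x_n)<3/2\}$ cover $X$.

Let $\mu_n\in C^\infty(\R)$ be convex with $\mu_n(t)=|t|$ for $|t|\ge2^{-n}$. Define a smooth maximum and minimum by
\[
m_n^\pm(a,b)=\tfrac12\big(a+b\pm\mu_n(a-b)\big).
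\]
Both are $1$-Lipschitz for the maximum norm. Moreover $\max\le m_n^+\le\max+2^{-n}$ and $\min-2^{-n}\le m_n^-\le\min$, and they agree with $\max$ and $\min$ when $|a-b|\ge2^{-n}$. Put
\[
T_n(x,s)=m_n^-\big(u_n(x),m_n^+(l_n(x),s)\big),\qquad g_N(x)=T_1(x,T_2(x,\dots,T_N(x,0)\dots)).
\]
Then $\Lip g_N\le\Lip\nu$. For $x\in W_n$ we have $T_n(x,s)=u_n(x)$, whatever $s$ is. So $g_N=g_n$ on $W_n$ for $N\ge n$, and $g=\lim g_N$ has the stated local form and Lipschitz bound.

On $W_n$ we have $|u_n-f|\le2$. If $|s-f(x)|\le a$ with $a\ge2$, then $|T_j(x,s)-f(x)|\le a+2^{-j}$. Applying this for $j=n-1,\dots,1$ gives $|g-f|\le3$.
\end{proof}

\begin{lemma}\label{LS}
In case \textup{(S)}, the pair $(X,\R)$ has the Whitney property. Moreover, for each $\gamma>0$, every $L$-Lipschitz function on $X$ is a uniform limit of $(L+\gamma)$-Lipschitz $C^1$ functions.
\end{lemma}

\begin{proof}
Put
\[
\nu(x)=1+\sum_{j\ge0}2^{j+1}\big(1-\beta(2^{-j}x)\big).
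\]
The sum is finite on bounded sets, so $\nu\in\cP(X)$. Clearly $\nu(0)=1$ and $\nu\ge\|\cdot\|$. The derivative of the $j$th term has norm at most $2\Lip\beta$, and vanishes unless $c2^j\le\|x\|\le2^j$. So $\nu$ is Lipschitz.

If $f$ is $L$-Lipschitz with $L>0$, apply Lemma \ref{LTong} to $x\mapsto f(\delta x)/(\delta L)$ and rescale. We obtain $h\in\cA(X)$ with $|h-f|\le3\delta L$ and $\Lip h\le L\Lip\nu$. Lemma \ref{LW} now gives the first assertion.

Since $X$ is separable and has a $C^1$ bump function, $X^*$ is separable. So for each $\delta>0$ there is a norm $|\cdot|$, of class $C^1$ away from $0$, with $\|\cdot\|\le|\cdot|\le(1+\delta)\|\cdot\|$; see \cite[Chapter II]{DGZ}. The second assertion follows in the same way from Lemma \ref{LTong}, with $\nu=(1+|\cdot|^2)^{1/2}$.
\end{proof}

\subsection{The map $\Phi$}

Moulis \cite{M} and the authors of \cite{AFGJL} damp the coordinates of a vector according to the size of its tails. We do this along the resolution of Lemma \ref{LPRI}.

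\begin{lemma}\label{LPhi}
Let $X$ be as in \textup{(P)}, with density $\kappa>\aleph_0$. There is a Lipschitz map $\Phi\in\cP(X,X)$ with $\sup_x\|\Phi(x)-x\|<\infty$ such that every point has a neighbourhood which $\Phi$ maps into $P_\xi X$, for some $\xi<\kappa$.
\end{lemma}

\begin{proof}
Put
\[
m_\alpha(x)=\theta\big(Q(x-P_\alpha x)\big),\qquad\Phi(x)=M(m(x),x).
\]
By \eqref{Nem}, $m\in\cP(X,\ell_\infty(\kappa))$, and so $\Phi\in\cP(X,X)$. The function $\theta\circ Q$ is constant outside a bounded set, hence Lipschitz. Thus $\|m'(x)\|\le2\Lip(\theta\circ Q)$.

Fix $x$, and let $\alpha_0<\kappa$ be the least ordinal with $Q(x-P_{\alpha_0}x)<2$. Then $z=x-P_{\alpha_0}x$ has norm at most $2$. For $\alpha<\alpha_0$ we have $m_\alpha(x)=1$ and $m_\alpha'(x)=0$. Therefore
\[
x-\Phi(x)=M(1-m(x),z),\qquad\Phi'(x)v=M(m(x),v)+M(m'(x)v,z).
\]
So $\|x-\Phi(x)\|$ and $\|\Phi'(x)\|$ are bounded independently of $x$.

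Choose $r>0$ with $Q\le1$ on $B_{4r}(0)$. Given $x_0$, choose $\xi<\kappa$ with $\|x_0-P_\xi x_0\|<r$. For $x\in B_r(x_0)$ and $\alpha\ge\xi$,
\[
\|x-P_\alpha x\|=\|(I-P_\alpha)(x-P_\xi x_0)\|<4r.
\]
Hence $m_\alpha(x)=0$ for these $\alpha$, and $\Phi(x)\in P_\xi X$.
\end{proof}

\subsection{Main Theorems}

We begin with the separable reduction, on which the other two proofs depend.

\begin{proof}[Proof of Theorem \ref{T3}]
We show that $(E,Y)$ has the Whitney property for every closed subspace (respectively, closed sublattice) $E$, by induction on the density. The polynomial $Q$ restricts to each $E$. So we may assume that $E=X$ is nonseparable, and that all the pairs $(P_\xi X,Y)$, $\xi<\kappa$, have the property. We work in case (P).

Let $f:X\to Y$ be $C^1$ with $0<L=\Lip f<\infty$. For $\delta>0$ put $\Phi_\delta(x)=\delta\Phi(x/\delta)$. Each point has an open neighbourhood $U$ with $\Phi_\delta(U)\subset P_\xi X$ for some $\xi<\kappa$. By the inductive hypothesis, $f$ is on $P_\xi X$ a uniform limit of analytic maps $h$ with $\|h'\|\le2L$. The maps $h\circ P_\xi\circ\Phi_\delta$ belong to $\cA(X,Y)$. Their derivatives are bounded by $2L\Lip\Phi$, and they converge to $f\circ\Phi_\delta$ uniformly on $U$.

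Apply Lemma \ref{LL} to $f\circ\Phi_\delta$, with $\omega=0$, $\Lambda=2L\Lip\Phi$ and $\varepsilon=\min(\delta,L)$. It gives an analytic $K:X\to Y$ with
\[
\Lip K\le(2\Lip\Phi+1)L,\qquad\|K-f\|\le\delta+\delta L\sup_x\|\Phi(x)-x\|.
\]
As $\delta$ is arbitrary, Lemma \ref{LW} completes the induction.

For separable $X$, assertion (a) is \cite[Theorem 1.5]{Wa}, and so it holds in general. For (b), a separable closed sublattice of $L_{2k}(\mu)$ is itself an $L_{2k}$ space. It is therefore isomorphic to $\ell_{2k}^n$, $\ell_{2k}$ or $L_{2k}(0,1)$. By \cite[Corollary 1.4]{Wa}, these spaces have the Whitney property for every $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We prove the three conclusions in case (S) as well as in case (P).

(iii) In case (S) this is Lemma \ref{LS}. In case (P) every separable closed subspace satisfies (S), so the first assertion of Theorem \ref{T3} applies.

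(ii) Let $L=\Lip F$, and extend $F$ to an $L$-Lipschitz function on $X$. For each $\gamma>0$, $F$ is a uniform limit of $(L+\gamma)$-Lipschitz $C^1$ functions. In case (S) this is Lemma \ref{LS}. In case (P) the space is superreflexive, and we use Johanis's theorem \cite[Theorem 9]{J2}: on a superreflexive space, every $L$-Lipschitz function is a uniform limit of $L$-Lipschitz $C^1$ functions.

By (iii), $F$ is then a uniform limit of analytic functions whose derivatives are bounded by $L+2\gamma$. Near any given point of $G$ we have $2\gamma\le\varepsilon/2$ for small $\gamma$. So Lemma \ref{LL}, with $\omega=0$, $\Lambda=L+\varepsilon/2$ and error $\varepsilon/2$, gives an analytic $K:G\to\R$ with
\begin{equation}\label{pt}
|K-F|<\varepsilon,\qquad\|K'\|<L+\varepsilon.
\end{equation}
We may assume that $\varepsilon\le\eta$ and $\varepsilon(x)\le\operatorname{dist}(x,X\setminus G)$. Extending $K$ by $F$ outside $G$ then gives a continuous function on $X$. If a segment with endpoints in $G$ leaves $G$, split it at its first and last points outside $G$. Use \eqref{pt} on the outer pieces, and the Lipschitz bound for $F$ between the two splitting points. A segment contained in $G$ needs only \eqref{pt}. Thus $\Lip K\le L+\eta$.

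(i) We may assume that $G=X$ and $\Lip F=1$. For $0<a<1$ put
\[
\varepsilon(x)=\frac{a}{1+(|F(x)|+1)^2}.
\]
Let $g$ be an analytic function satisfying \eqref{pt} for this $\varepsilon$, and put $K=g-a\arctan g$. Then $|K-F|<3a$. Since $|g|\le|F|+1$,
\[
\|K'\|=\Big(1-\frac{a}{1+g^2}\Big)\|g'\|\le(1-\varepsilon)(1+\varepsilon)<1.
\]
Taking $a\le\eta/3$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (c) implies (b). Suppose (b) holds, and let $K$ be Lipschitz, analytic and within $1/4$ of the norm on the open unit ball. Then $K-K(0)$ extends to the closed ball and is at least $1/2$ on the sphere. So (a) holds.

Assume (a). If $X$ is separable, we are in case (S), and (c) was proved above. In any case, Lemma \ref{Ltau} gives the $C^\infty$ bump function $\theta(4\tau-1)$. By Deville's theorem (\cite{De}, \cite[Chapter V]{DGZ}), a space with a $C^\infty$ bump function and no copy of $c_0$ has a separating polynomial. So if $X$ contains no copy of $c_0$, Theorem \ref{T1} gives (c).

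Finally, let $|\cdot|$ be an equivalent norm that is analytic away from $0$. Write $X=H\oplus\R e$ with $H$ a closed hyperplane, and put
\[
q(h+se)=|h+e|-|e|+s^2.
\]
Then $q\in\cB(X)$, $q(0)=0$, and $q(x)\to\infty$ as $\|x\|\to\infty$. So $x\mapsto q(Rx)$ verifies (a) for large $R$. Such norms exist on $c_0$ \cite{FPWZ} and on every separable polyhedral space \cite{DFH}.
\end{proof}

Three questions are not settled here. We do not know whether (a) implies (c) in Theorem \ref{T2} for nonseparable spaces containing $c_0$. We do not know whether a separating polynomial gives the Whitney property for every target $Y$, although Theorem \ref{T3} reduces this to separable domains. Nor does the method reach derivatives of order two or more.

\end{document}
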